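\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Deterministic Online Bipartite Edge Coloring via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider edge coloring a bipartite graph whose nodes on one side arrive online. Blikstad, Svensson, Vintan and Wajc [SODA'25] proved that a deterministic algorithm can do so with $(\frac{e}{e-1}+o(1))\Delta$ colors when the maximum degree is $\Delta=\omega(\log n)$. Both that proof and the proof of their later, stronger theorem [FOCS'25] use martingales to follow a randomized algorithm against an adaptive adversary, and then remove the randomness.

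We give a direct proof of about a page. Every offline node splits the palette into blocks in advance, a load-balancing rule sends every edge to a block, and Hall's theorem colors the edges of each arriving node. The algorithm needs only $(1+o(1))\Delta$ colors, and a short additional argument makes it run in polynomial time.
\end{abstract}

\section{Introduction}

A bipartite graph of maximum degree $\Delta$ has $n$ nodes on one side, known in advance. The nodes of the other side arrive one at a time, and the edges of each must be colored before the next appears, with adjacent edges colored differently. Offline, $\Delta$ colors are necessary and sufficient, so an online algorithm that always manages with $\alpha\Delta$ colors is called \emph{$\alpha$-competitive}.

The greedy algorithm uses at most $2\Delta-1$ colors, and no deterministic algorithm does better when $\Delta$ is below a small multiple of $\log n$ \cite{BMN92}. Blikstad, Svensson, Vintan and Wajc showed that larger degrees behave differently. Their main theorem \cite[Theorem 1.1]{BSVW25a} gives a deterministic $(\frac{e}{e-1}+o(1))$-competitive algorithm for known $\Delta=\omega(\log n)$. We give a short proof of this theorem, in the following stronger form.

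\begin{theorem}\label{thm:main}
Under one-sided node arrivals, bipartite graphs of known maximum degree $\Delta\geq 10^{10}\ln n$ can be edge-colored online deterministically with competitive ratio $1+7\sqrt[10]{(\ln n)/\Delta}$. For $\Delta=\omega(\log n)$ this ratio is $1+o(1)$.
\end{theorem}

This also implies the quantitative bound of \cite{BSVW25a}, namely $\frac{e}{e-1}+100\sqrt[11]{(\ln n)/\Delta}$ for $\Delta\geq 10^{11}\ln n$. The ratio $1+o(1)$ is already known \cite{BSVW25b}; our main contribution is the proof, whose only outside tools are Hall's theorem and Hoeffding's inequality. We have not tried to optimize constants or exponents.

\subsection{Overview of our approach}

\paragraph{An easy case.}
Suppose that the $\Delta$ neighbors of an arriving node have at least $1,2,\dots,\Delta$ free colors, respectively. Then we can color their edges greedily in this order, whichever colors happen to be free. The difficulty is that the input need not contain such a staircase: all the neighbors may be nearly out of colors at once.

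\paragraph{Building a staircase.}
We therefore build one ourselves. Each offline node splits the palette into private \emph{blocks} and works on $k$ of them at a time. These are at staggered stages of use: for $i=1,\dots,k$, the block at \emph{level} $i$ has at least roughly an $i/k$ fraction of its colors free. Periodically the node abandons its level-$1$ block, moves the others down a level, and opens a fresh block at level $k$. This schedule can be kept as long as the node's edges are spread evenly over the levels, which a standard load-balancing rule ensures. The rule also spreads the edges of each arriving node evenly over the levels, so every arrival sees a staircase.

\paragraph{Blocks stand in for the palette.}
A random block contains about the same fraction of a color set $W$ as the whole palette does. We fix the blocks so that this holds, as an upper bound, for \emph{every} $W$ and all but a few nodes. Apart from those few, if $W$ contains the free colors of a level-$i$ block, then $W$ must contain roughly an $i/k$ fraction of the whole palette. Only about $i\Delta/k$ arriving edges have level $i$ or lower, and Hall's condition follows. As the blocks work for all $W$, we never have to analyze which colors the algorithm chose earlier, only how many it took from each block.

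\subsection{Related work}

Against an oblivious adversary, randomized algorithms achieve ratio $1+o(1)$ for $\Delta=\omega(\log n)$, both in our model \cite{CPW19,BSVW24a} and under edge arrivals \cite{BSVW24b}. Such guarantees do not yield deterministic algorithms.

The earlier deterministic results that beat greedy analyze a randomized algorithm against an adaptive adversary and then apply the reduction of \cite{BBKTW94}. In \cite{BSVW25a}, Freedman's inequality is applied to $n^{O(\Delta)}$ martingales, and collisions are settled by a contention resolution scheme. Coupling and negative correlation show that the uncolored degree drops by a factor of about $e$, and the procedure is iterated and finished greedily. Ratio $1+\eps$ for $\Delta=\Omega(n)$ is proved in \cite{DGS25}, and ratio $1+o(1)$ for $\Delta=\omega(\log n)$ in \cite{BSVW25b}, the latter by several supermartingales and a backup palette. These two results hold in general graphs under edge arrivals, which we do not treat. Our proof needs no martingale inequality, partial coloring, recursion, backup palette or adversary reduction.

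The closest algorithm to ours is the deterministic low-memory algorithm of Ghosh and Stoeckl \cite{GS23}, which uses $O(\Delta)$ colors; see \cite{BS23} for a related randomized one. It fixes a random permutation of the palette for each offline node, takes candidate colors from it, and colors each arrival by a matching. We use the same framework. What we add is the staggered blocks and balanced levels, which bring the number of colors down to $(1+o(1))\Delta$. Two of our lemmas are standard: Lemma~\ref{lem:balance} is an exponential-potential argument in the style of \cite{Spe77,Rag88}, and Lemma~\ref{lem:blocks} is the usual existence proof for averaging samplers (see \cite{Vad12}). We prove both in full.

\section{Preliminaries}

\paragraph{Problem definition and notation.}
The algorithm is given $n\geq 3$ \emph{offline nodes} and a bound $\Delta\leq n$ on all degrees. Each \emph{online node} arrives with its edges, which go to distinct offline nodes. The algorithm must then give these edges permanent colors, so that no node has two edges of the same color. We write $[k]=\{1,\dots,k\}$, and $\Z_m=\{0,\dots,m-1\}$ with addition modulo $m$.

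\paragraph{Two classical results.}
We use the following statements without proof.

\begin{lemma}[Hall's theorem \cite{Hal35}]\label{lem:hall}
Let $(L(e))_{e\in E}$ be a finite family of finite sets. If $|\bigcup_{e\in S}L(e)|\geq |S|$ for every nonempty $S\subseteq E$, then one can choose distinct elements $c(e)\in L(e)$, one for each $e\in E$.
\end{lemma}

\begin{lemma}[Hoeffding's inequality \cite{Hoe63}]\label{lem:hoeffding}
If $X$ is a sum of $\ell$ independent $\{0,1\}$-valued random variables and $t\geq0$, then $\Pr[X\geq \mathbb{E}[X]+t]\leq \exp(-2t^2/\ell)$.
\end{lemma}

\paragraph{Load balancing.}
Consider $N$ counters, initially zero. In each round we are shown $r$ pairwise disjoint sets of counters, called \emph{options}, which may depend on our earlier choices. We must pick one option and add one to each of its counters.

\begin{lemma}\label{lem:balance}
Let $\eps>0$ and $\mu\geq \eps^{-2}\ln N$. If every counter is shown in at most $r\mu$ rounds, then a deterministic rule keeps all counters at most $(1+\eps)^2\mu$.
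\end{lemma}
\begin{proof}
A counter that has value $a$ and has been shown $d$ times gets weight $(1+\eps)^a(1+\eps/r)^{-d}$. The rule is to pick an option of least total weight. If the counters shown in a round weigh $w$ in total before it, then afterwards they weigh at most $(w+\eps w/r)/(1+\eps/r)=w$. So the sum of all weights never exceeds its initial value $N$, and every counter satisfies
\[
a\ln(1+\eps)\leq \ln N+\eps d/r\leq \eps(1+\eps)\mu .
\]
Now use $\ln(1+\eps)\geq \eps/(1+\eps)$.
\end{proof}

\section{A Deterministic Algorithm}

Fix an integer $k\geq 10$ with $\Delta\geq k^{10}\ln n$, and set
\[
b:=\lceil \Delta/k^3\rceil,\qquad m:=k^2+k,\qquad \ell:=(k+4)b .
\]
Then all degrees are at most $k^3b$, and we have $b\geq k^7\ln n$ and $k^{10}\leq\Delta\leq n$.

The palette is $\calC:=[\ell]\times\Z_m$. Each offline node $u$ has a function $h_u:[\ell]\to\Z_m$, fixed in advance, which partitions $\calC$ into $m$ \emph{blocks} of size $\ell$:
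\[
B(u,s):=\{(x,\,h_u(x)+s) : x\in[\ell]\},\qquad s\in\Z_m .
\]
The edges of $u$ are grouped, in order of arrival, into \emph{phases} $0,1,\dots,k^2-1$: the first $kb$ edges form phase $0$, the next $kb$ form phase $1$, and so on. The algorithm gives every edge a \emph{level} in $[k]$, and an edge of $u$ with level $i$ and phase $j$ takes its color from $B(u,i+j)$. Note that $1\leq i+j\leq m-1$.

\begin{algorithm}[!htb]
\caption{Edge Coloring with Staggered Blocks}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Initialization:} Fix functions $h_u$ as in Lemma~\ref{lem:blocks}.
\For{\textbf{each} arriving online node $v$}
  \State Give the edges of $v$ levels as in Lemma~\ref{lem:levels}.
  \For{\textbf{each} edge $e=(u,v)$, of level $i$ and phase $j$}
    \State $L(e)\gets\{c\in B(u,i+j) : \text{no earlier edge of $u$ has color $c$}\}$.
  \EndFor
  \State Give the edges $e$ of $v$ any distinct colors $c(e)\in L(e)$.\label{line:match}
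\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
On every input, Line~\ref{line:match} can always be carried out, and Algorithm~\ref{alg:main} produces a proper edge coloring with at most $(1+6/k)\Delta$ colors.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $k=\lfloor z\rfloor$ for $z=\sqrt[10]{\Delta/\ln n}\geq10$, since then $6/k\leq 7/z$.

\subsection{Proof that Algorithm~\ref{alg:main} Colors Every Edge}

We first choose the blocks.

\begin{definition}
For $W\subseteq\calC$, an offline node $u$ is \emph{$W$-heavy} if $|B(u,s)\cap W|>|W|/m+b$ for some $s\in\Z_m$.
\end{definition}

\begin{lemma}\label{lem:blocks}
There are functions $h_u$ such that, for every $W\subseteq\calC$, fewer than $b$ nodes are $W$-heavy.
\end{lemma}
\begin{proof}
Choose all values $h_u(x)$ independently and uniformly. For fixed $W$, $u$ and $s$, the quantity $|B(u,s)\cap W|$ is a sum of $\ell$ independent indicators and has mean $|W|/m$. By Lemma~\ref{lem:hoeffding}, it exceeds $|W|/m+b$ with probability at most $\exp(-2b^2/\ell)\leq \exp(-b/k)\leq n^{-k^6}$.

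The choice fails only if this happens for some $W$ and $b$ blocks belonging to distinct nodes. Blocks of distinct nodes are independent. Since $|\calC|=m\ell\leq 2k^3b$ and $m\leq n$, the failure probability is at most
\[
2^{|\calC|}\cdot(nm)^b\cdot n^{-k^6b}\leq n^{(2k^3+2-k^6)b}<1.\qedhere
\]
\end{proof}

These functions do not depend on the input graph, so they can be found by exhaustive search before the first arrival. Next we choose the levels.

\begin{lemma}\label{lem:levels}
Levels can be assigned online and deterministically so that
\begin{enumerate}
\item[(a)] each online node has at most $k^2b$ edges of each level, and
\item[(b)] each phase of each offline node has at most $(1+1/k)b$ edges of each level.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the edges of the arriving node $1,2,\dots$. We pick a shift $\sigma\in[k]$ and give edge $t$ the level congruent to $t+\sigma$ modulo $k$. Every shift satisfies (a).

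For (b), let counter $(u,j,i)$ count the edges of $u$ with phase $j$ and level $i$. There are $N=nk^3\leq n^2$ counters. At each arrival the $k$ shifts would increase pairwise disjoint sets of counters, and these sets are our options. Counter $(u,j,i)$ is shown only when an edge in phase $j$ of $u$ arrives, so at most $kb$ times. Apply Lemma~\ref{lem:balance} with $r=k$, $\mu=b$ and $\eps=1/(3k)$, which is allowed as $b\geq 18k^2\ln n$. All counters stay at most $(1+\eps)^2b\leq(1+1/k)b$.
\end{proof}

Balanced levels give the staircase from the overview.

\begin{lemma}\label{lem:lists}
Every list $L(e)$ that Algorithm~\ref{alg:main} computes for an edge of level $i$ has at least $(i+2)b$ colors.
\end{lemma}
\begin{proof}
Let $e=(u,v)$ have phase $j$. Suppose that an earlier edge of $u$, of level $i'$ and phase $j'\leq j$, took a color from $B(u,i+j)$. The blocks of $u$ are disjoint, so $i'+j'=i+j$, and hence $i'\geq i$. This leaves at most $k-i+1$ pairs $(i',j')$. By Lemma~\ref{lem:levels}(b), they account for at most $(k-i+1)(1+1/k)b\leq(k-i+2)b$ of the $(k+4)b$ colors in the block.
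\end{proof}

It remains to check Hall's condition.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Suppose that all arrivals before $v$ have been colored. Let $S$ be a nonempty set of edges of $v$, and let $W:=\bigcup_{e\in S}L(e)$. We show that $|W|\geq|S|$. If $|S|\leq b$, this is immediate from Lemma~\ref{lem:lists}.

Otherwise, by Lemma~\ref{lem:blocks}, some edge of $S$ has an offline endpoint that is not $W$-heavy. Among these edges, let $e=(u,v)$ have the largest level, say $i$, and let $j$ be its phase. By Lemma~\ref{lem:lists},
\[
(i+2)b\leq|L(e)|\leq|B(u,i+j)\cap W|\leq|W|/m+b,
\]
so $|W|\geq(i+1)mb$. Every edge of $S$ has level at most $i$ or has a $W$-heavy endpoint. Lemmas~\ref{lem:levels}(a) and~\ref{lem:blocks} therefore give
\[
|S|\leq i\cdot k^2b+b\leq(i+1)mb\leq|W|.
\]
By Lemma~\ref{lem:hall}, Line~\ref{line:match} can be carried out.

The coloring is proper at online nodes by Line~\ref{line:match}, and at offline nodes by the definition of the lists. Finally, $k^3b\leq\Delta+k^3\leq(1+k^{-7})\Delta$ and $k\geq 10$, so the number of colors is
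\[
m\ell=\Big(1+\frac5k+\frac4{k^2}\Big)k^3b\leq\Big(1+\frac6k\Big)\Delta.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{From Exhaustive Search to Polynomial Time}

The authors of \cite{BSVW25a} ask for a deterministic algorithm that beats greedy in polynomial time. Algorithm~\ref{alg:main} provides one once the search for the functions $h_u$ is replaced by a construction. We make the blocks of different nodes overlap little, and conclude by the second-moment calculation familiar from the leftover hash lemma \cite{ILL89}. Nothing here is needed for Theorem~\ref{thm:main}.

\begin{theorem}
Algorithm~\ref{alg:main} has a deterministic implementation in which the initialization and each arrival take time polynomial in $n$.
\end{theorem}
\begin{proof}
Line~\ref{line:match} is a bipartite matching computation. In our uses of Lemma~\ref{lem:balance}, above and below, the rule handles polynomially many rational weights of polynomial bit length. So it suffices to construct the $h_u$ with that rule.

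Order the offline nodes, and keep a counter $(u',u,d)$ for all $u'<u$ and $d\in\Z_m$, so that $N\leq n^3$. Go through the nodes $u$ in order, with one round for each $x\in[\ell]$. The round has $m$ options: setting $h_u(x):=y$ increases the counters $(u',u,y-h_{u'}(x))$ for all $u'<u$. Each counter is shown $\ell$ times. Apply Lemma~\ref{lem:balance} with $r=m$, $\mu=\ell/m$ and $\eps=1/(5k^2)$, which is allowed as $\ell/m\geq b/k\geq 75k^4\ln n$. The final value of counter $(u',u,s'-s)$ is $|B(u,s)\cap B(u',s')|$. Hence two blocks of distinct nodes share at most $(1+\eps)^2\ell/m\leq(1+\delta)\ell/m$ colors, where $\delta:=0.41/k^2$.

Now take $W\subseteq\calC$ and blocks $B_1,\dots,B_b$ of distinct nodes. Let $f(c)$ be the number of these blocks that contain color $c$. The average of $f$ over $\calC$ is $b/m$, so
\[
\sum_{c\in\calC}\Big(f(c)-\frac bm\Big)^2=\sum_{t,t'\in[b]}|B_t\cap B_{t'}|-\frac{b^2\ell}{m}\leq b\ell+\frac{\delta b^2\ell}{m}.
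\]
By Cauchy--Schwarz, $|W|\leq m\ell$, and $m/b+\delta\leq 1/(2k^2)\leq1/(k+4)^2$, we get
\[
\sum_{t\in[b]}\Big(|B_t\cap W|-\frac{|W|}m\Big)=\sum_{c\in W}\Big(f(c)-\frac bm\Big)\leq b\ell\sqrt{\frac mb+\delta}\leq b^2 .
\]
So some $B_t$ has $|B_t\cap W|\leq|W|/m+b$. Thus there cannot be $b$ nodes that are all $W$-heavy, as Lemma~\ref{lem:blocks} requires.
\end{proof}

\end{document}
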